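\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bd}{\bar d}
\newcommand{\eps}{\varepsilon}
\newcommand{\rem}{\medskip\noindent\textit{Remark.} }
\newcommand{\step}[1]{\bigskip\noindent\textbf{Step #1.} }

\title{The threshold for exponential convergence to a quasi-stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d(t)$ be the worst-case total variation distance at time $t$ between the conditional law of an absorbed Markov process and a given probability measure, and let $\lambda$ be the decay rate of the process. We prove that $\limsup_t \lambda t\,d(t)\le 1/e$ forces $d$ to decay exponentially fast. We also give a necessary and sufficient condition for uniform exponential convergence to a quasi-stationary distribution which involves a single time and yields the exact rate.

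The threshold is optimal: every number larger than $1/e$ is the limit of $\lambda t\,d(t)$ for an irreducible chain on $\N^*$, and the $\limsup$ cannot be replaced by a $\liminf$. This settles a question of Champagnat and Villemonais for irreducible chains and gives the sharp form of their integrability criterion. As an application, we determine the best rate of convergence under a conditional Doeblin condition and show how far the accompanying comparison of survival probabilities can be relaxed.
\end{abstract}

\noindent\textit{Keywords:} absorbed Markov process; quasi-stationary distribution; Dobrushin coefficient; uniform convergence; gap theorem.

\noindent\textit{2020 Mathematics Subject Classification:} 60J25; 60J27; 37A25; 60B10.

\section{Introduction}

Consider a continuous time Markov process $X$ on $E\cup\{0\}$, where $E$ is a measurable space and $0$ is a trap. The main example is $E=\N^*=\{1,2,\dots\}$. We denote the absorption time by $T_0$ and suppose that $\P_x(T_0<\infty)=1$ and $\P_x(t<T_0)>0$ for all $x\in E$ and $t\ge0$. For a probability measure $\mu$ on $E$, we set
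\[
\Phi_t\mu=\P_\mu(X_t\in\cdot\mid t<T_0).
\]
A \textit{quasi-stationary distribution} (QSD) is a common fixed point of the maps $\Phi_t$. We want to know when there are a probability measure $\rho$ and constants $C,\gamma>0$ such that
\begin{equation}\label{eq:exp}
\|\Phi_t\mu-\rho\|_{TV}\le Ce^{-\gamma t}\quad\text{for all $\mu$ and all $t\ge0$.}
\end{equation}
Here $\|\cdot\|_{TV}$ is the total mass norm, and we write $\dist(\mu,\nu)=\frac12\|\mu-\nu\|_{TV}$.

\medskip
Convergence of conditioned processes is classical for finite chains \cite{DS} and for birth and death processes \cite{vD}. On $\N^*$, Mart\'inez, San Mart\'in and Villemonais \cite[Theorem 1]{MSV} obtained \eqref{eq:exp} from three hypotheses. Their hypothesis H3 is the conditional Doeblin condition
\begin{equation}\tag{A1}
\Phi_1\delta_x\ge c\,\nu\quad\text{for all }x\in E,
\end{equation}
with $\nu$ a Dirac mass and $c=c_4$. Their hypotheses H1 and H2, on a finite set and on the return to it from infinity, serve to prove that
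\begin{equation}\tag{A2}
\sup_{x\in E}\P_x(t<T_0)\le H\,\P_\nu(t<T_0)\quad\text{for all }t\ge0,
\end{equation}
with $H=2c_2/(c_1c_3)$ in their notation. The resulting bound in \eqref{eq:exp} is $2(1-c/H)^{[t]}$, where $[t]$ is the integer part of $t$. Champagnat and Villemonais \cite[Theorem 2.1]{CV16} proved the same bound for any state space and any probability measure $\nu$. They showed that, up to the choice of the time unit, (A1)--(A2) is also necessary for \eqref{eq:exp}. Later work has covered time-inhomogeneous semigroups \cite{BCG}, non-uniform convergence \cite{CV23}, the description of all QSDs of a chain \cite{BJ} and quasi-compact kernels \cite{Vi}.

It is also proved in \cite{CV16} that \eqref{eq:exp} holds as soon as $\sup_x\dist(\Phi_t\delta_x,\rho)$ is integrable in $t$. Remark 2 of that paper asks whether convergence to $0$ is enough, as it is without absorption. For reducible processes the answer is negative, because two successive classes with the same decay rate produce convergence at speed $1/t$; see \cite{BCOV,CV22}. As far as we know, neither the irreducible case nor the slowest speed which still implies \eqref{eq:exp} was known.

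\medskip
We answer both questions, and we replace (A1)--(A2) by a condition at one time. Set
\[
\bd(t)=\sup_{x,y\in E}\dist(\Phi_t\delta_x,\Phi_t\delta_y),\qquad
d_\rho(t)=\sup_{x\in E}\dist(\Phi_t\delta_x,\rho).
\]
Since $\Phi_t\mu$ is a mixture of the measures $\Phi_t\delta_x$, these suprema do not change if they are taken over all initial distributions. As $\Phi_{t+s}=\Phi_t\circ\Phi_s$, both functions are non-increasing. We always have $\bd\le2d_\rho$, and $d_\rho\le\bd$ if $\rho$ is a QSD. We also set
\[
\lambda=-\lim_{t\to\infty}\frac1t\log\sup_{x\in E}\P_x(t<T_0),\qquad
m(t)=e^{\lambda t}\sup_{x\in E}\P_x(t<T_0),\qquad
\kappa(t)=m(t)\,\bd(t).
\]
The limit exists by submultiplicativity. We assume that $0<\lambda<\infty$. This is no restriction, since it holds whenever $\bd(t)\to0$ (Step 2 below).

Our first hypothesis compares the Dobrushin coefficient of the conditioned kernel with the survival probability.
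\begin{description}
\item[Hypothesis C1] There exists $t_0>0$ such that $\kappa(t_0)<1$.
\end{description}
\textit{Remark.} Without absorption, this would be Dobrushin's condition $\bd(t_0)<1$ \cite{Do}. To check it, an upper bound on $\lambda$ suffices. For instance, on $\N^*$ we have $e^{-\lambda t}\ge\P_x(X_t=x)$ for every $x$. Since $m(1)\le e^\lambda$, condition (A1) with $c>1-e^{-\lambda}$ implies C1.

\medskip
The second hypothesis involves only $\lambda$ and the values of $\bd$ on a bounded interval.
\begin{description}
\item[Hypothesis C2] There exists $t_0>0$ such that $\displaystyle\int_0^{t_0}\bd(s)\,ds<\frac{\log(\lambda t_0)}{e\lambda}$.
\end{description}
\textit{Remark.} The proof below still applies if $\lambda$ is replaced in C2 by any larger number.

\medskip
The third one allows the integral considered in \cite{CV16} to diverge.
\begin{description}
\item[Hypothesis C3] There exists a probability measure $\rho$ on $E$ such that
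\[
\liminf_{t\to\infty}\frac1{\log t}\int_0^td_\rho(s)\,ds\le\frac1{e\lambda}.
\]
\end{description}
\textit{Remark.} This holds in particular if $\limsup_{t\to\infty}\lambda t\,d_\rho(t)\le1/e$. Equality is allowed.

\begin{theorem}\label{thm:main}
Each of Hypotheses C1, C2 and C3 is necessary and sufficient for \eqref{eq:exp}. When they hold, $\rho$ is the unique QSD of $X$ and, for every $t_0>0$ with $\kappa(t_0)<1$ and every initial distribution $\mu$,
\begin{equation}\label{eq:bound}
\|\P_\mu(X_t\in\cdot\mid t<T_0)-\rho\|_{TV}\le\frac{2\,\kappa(t_0)^{[t/t_0]}}{1-\kappa(t_0)},\qquad t\ge0.
\end{equation}
Optimizing over $t_0$ gives the exact rate of convergence:
\begin{equation}\label{eq:rate}
\lim_{t\to\infty}d_\rho(t)^{1/t}=\inf_{t_0>0}\kappa(t_0)^{1/t_0}.
\end{equation}
\end{theorem}

\rem Thus either the convergence is exponential or $\limsup_t\lambda t\,d_\rho(t)>1/e$. An analogous gap is known in operator theory: if $\limsup_n n\|T^{n+1}-T^n\|<1/e$, then $T$ is power bounded \cite{KMOT}. We do not use that result.

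\rem Suppose that $E=\N^*$ and that $X$ has a bounded rate matrix $Q$. Let
\[
\alpha=\inf_{x\ne y}\Big(Q(x,y)+Q(y,x)+\sum_{z\notin\{0,x,y\}}Q(x,z)\wedge Q(y,z)\Big),\qquad q_*=\inf_xQ(x,0).
\]
A first order expansion gives $\kappa(t)\le1-(\alpha+q_*-\lambda)t+O(t^2)$ as $t\to0$. Hence \eqref{eq:exp} holds if $\alpha+q_*>\lambda$. The criteria of Ferrari and Mari\'c \cite{FM} and of Cloez and Thai \cite{CT} have the larger number $\sup_xQ(x,0)$ in place of $\lambda$.

\medskip
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:irr} we show that it is sharp, even for irreducible chains with bounded rates. It follows that the possible values of $\limsup_t\lambda t\,d_\rho(t)$ are exactly $0$ and the elements of $(1/e,\infty]$.

In Section~\ref{sec:surv} we return to (A1)--(A2). We replace the factor $1-c/H$ of \cite{MSV,CV16} by the best possible one, and we show that $H$ may grow linearly in time up to a sharp slope. For irreducible chains, we also characterize uniform convergence when no speed is prescribed.

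\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

There are four steps. The first two show that C1 implies \eqref{eq:bound}. The third proves \eqref{eq:rate} and deduces C1 from C2, and the last deduces C1 from C3. This is enough, since \eqref{eq:exp} makes $\bd$ and $d_\rho$ integrable and so implies C2 and C3.

We write $P_tf(x)=\E_x(f(X_t)\1_{t<T_0})$, $h_t=P_t1$, $\|f\|=\sup|f|$ and $\osc f=\sup f-\inf f$. We shall often use
\begin{equation}\label{eq:basic}
|\mu(f)-\nu(f)|\le\dist(\mu,\nu)\osc f
\qquad\text{and}\qquad
h_{t+s}(x)=h_t(x)\,(\Phi_t\delta_x)(h_s).
\end{equation}

\step1 Assume C1 and write $\kappa=\kappa(t_0)$, $m=m(t_0)$ and $\delta=\bd(t_0)$. We prove that
\begin{equation}\label{eq:step1}
\bd(nt_0)\le\frac{\kappa^n}{1-\kappa},\qquad n\ge1.
\end{equation}
Let $S=e^{\lambda t_0}P_{t_0}$ and $Kf(x)=(\Phi_{t_0}\delta_x)(f)$. Then $Sf=(S1)\,Kf$, with $0<S1\le m$ and $\osc Kf\le\delta\osc f$. By the definition of $\lambda$, we have $\|S^n1\|^{1/n}\to1$.

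We first show that
\begin{equation}\label{eq:lower}
KS^n1\ge\frac{1-\kappa}{m}\quad\text{on }E,\qquad n\ge0.
\end{equation}
For $z>1$, the bounded function $\eta_z=\sum_{k\ge0}z^{-k}S^k1$ satisfies $\eta_z\ge1$ and
\[
S\eta_z=z(\eta_z-1)\le z(1-1/\|\eta_z\|)\,\eta_z.
\]
Iterating this inequality gives $z(1-1/\|\eta_z\|)\ge1$, so $\|\eta_z\|\to\infty$ as $z\downarrow1$. The functions $g_z=\eta_z/\|\eta_z\|$ thus take values in $[0,1]$, have norm one and satisfy $\|Sg_z-g_z\|\to0$. Hence
\[
\inf Kg_z\ge\sup Kg_z-\delta\ge\frac{\|Sg_z\|}{m}-\delta\longrightarrow\frac{1-\kappa}m .
\]
For fixed $n$, we have $KS^n1\ge KS^ng_z=Kg_z+o(1)$. This proves \eqref{eq:lower}.

Now fix $n\ge1$, $y\in E$ and a measurable $f:E\to[0,1]$. Put $a=(\Phi_{nt_0}\delta_y)(f)$ and $f_k=S^k(f-a)$, so that $f_n(y)=0$. For $k<n$ we have
\[
\inf Kf_k\le0\le\sup Kf_k.
\]
Indeed, otherwise $f_{k+1}$, and then $f_n$, would be everywhere positive or everywhere negative. It follows that $m\inf Kf_k\le f_{k+1}\le m\sup Kf_k$, so $\osc f_{k+1}\le\kappa\osc f_k$. It also follows that $\|Kf_{n-1}\|\le\osc Kf_{n-1}\le\delta\kappa^{n-1}$. By \eqref{eq:lower}, for every $x\in E$,
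\[
|(\Phi_{nt_0}\delta_x)(f)-a|=\frac{|f_n(x)|}{S^n1(x)}=\frac{|Kf_{n-1}(x)|}{KS^{n-1}1(x)}\le\frac{m\delta\kappa^{n-1}}{1-\kappa}.
\]
This is \eqref{eq:step1}.

\step2 Assume only that $\bd(t)\to0$, with no hypothesis on $\lambda$. We show that there is a unique QSD $\rho$, that $0<\lambda<\infty$, and that $\rho P_t=e^{-\lambda t}\rho$.

The first point is standard (see \cite{MSV}). Since $\dist(\Phi_{t+s}\mu,\Phi_t\mu')\le\bd(t)$ for all $\mu,\mu'$, the measures $\Phi_t\mu$ converge in total variation to a limit $\rho$ independent of $\mu$. Each $\Phi_s$ is continuous, so $\rho$ is a QSD, and there can be no other.

The function $t\mapsto\rho(h_t)$ is positive, monotone and multiplicative, and it tends to $0$. So it equals $e^{-\lambda't}$ with $0<\lambda'<\infty$, and clearly $\lambda\le\lambda'$. By \eqref{eq:basic}, $h_{t+1}\le(e^{-\lambda'}+d_\rho(t))h_t$. Applying $P_1$ repeatedly gives $e^{-\lambda}\le e^{-\lambda'}+d_\rho(t)$. Letting $t\to\infty$, we get $\lambda=\lambda'$.

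Under C1, inequality \eqref{eq:bound} now follows from \eqref{eq:step1}, from the monotonicity of $\bd$ and from $d_\rho\le\bd$.

\step3 We claim that, in all cases,
\begin{equation}\label{eq:growth}
m(t+s)\le m(t)\big(1+e^{\lambda s}\bd(t)\big),\qquad s,t>0.
\end{equation}
An estimate of this kind, with a QSD given in advance, underlies the integrability criterion of \cite{CV16}. Let $\beta=\inf_y(\Phi_t\delta_y)(h_s)$. Then $h_{t+s}\ge\beta h_t$, so $h_{t+ks}\ge\beta^kh_t$ for all $k$, and $\beta\le e^{-\lambda s}$. Hence $(\Phi_t\delta_x)(h_s)\le e^{-\lambda s}+\bd(t)$ for all $x$, which gives \eqref{eq:growth}.

Under C1, the sequence $\bd(n)$ is summable, so $m$ is bounded by \eqref{eq:growth}. Together with \eqref{eq:step1}, this gives
\[
\limsup_{t\to\infty}\bd(t)^{1/t}\le\inf_{t_0>0}\kappa(t_0)^{1/t_0}\le\liminf_{t\to\infty}\kappa(t)^{1/t}=\liminf_{t\to\infty}\bd(t)^{1/t}.
\]
Since $\bd/2\le d_\rho\le\bd$, we obtain \eqref{eq:rate}.

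Next we show that C2 implies C1. We choose the time unit so that $\lambda=1$ (this argument only uses $\lambda\le1$), and we suppose that C1 fails. Define $M_1=e$ and $M_{n+1}=M_n(1+e\bd(n))$. By \eqref{eq:growth}, $M_n\ge m(n)$, so $M_n\bd(n)\ge\kappa(n)\ge1$. Therefore $M_{n+1}\ge M_n+e$, and $M_{n+1}\ge e(n+1)$. For $t>0$ and $n=[t]$, we deduce that
\[
e\int_0^t\bd(s)\,ds\ge e\sum_{k=1}^n\bd(k)\ge\log\frac{M_{n+1}}{e}\ge\log(n+1)\ge\log t .
\]
Thus C2 fails as well.

\step4 Assume C3, again with $\lambda=1$. Since $d_\rho$ is non-increasing, it tends to $0$. By Step 2, $\rho$ is the QSD and $\rho S=\rho$, where now $S=eP_1$. To include the case of equality in C3, we show that the one-step growth bound cannot be nearly attained twice in a row.

Put $f=h_1$, so that $0<f\le1$. Choose $\theta\in(0,1/(2e)]$ with $\rho(f<\theta)\le1/(4e)$, and $n_0\ge2$ with $d_\rho(n_0)\le1/(2e)$. We claim that
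\begin{equation}\label{eq:twostep}
m(n+2)\le m(n)\,e^{b\,d_\rho(n)}\quad\text{for }n\ge n_0,\qquad\text{where }b=e(2-\theta/2)<2e.
\end{equation}
Fix $n\ge n_0$ and $x\in E$. Write $d=d_\rho(n)$, $\mu=\Phi_n\delta_x$ and $\mu'=\Phi_{n+1}\delta_x$. Let $\mu-\rho=\alpha-\beta$ and $\mu'-\rho=\alpha'-\beta'$ be the Jordan decompositions. Then $\alpha(1)=\beta(1)\le d$ and $\alpha'(1)=\beta'(1)\le d$. We have $e^2h_{n+2}(x)=rr'h_n(x)$, where
\[
r=\mu(S1)=1+e\,(\alpha(f)-\beta(f)),\qquad r'=\mu'(S1)=1+e\,(\alpha'(f)-\beta'(f)).
\]
In particular
\begin{equation}\label{eq:r}
\tfrac12\le r\le1+ed-e\beta(f).
\end{equation}
From $r\mu'=\mu S=\rho+\alpha S-\beta S$ we get $r(\rho-\mu')\le ed\,\rho+\beta S$. Hence $\beta'\le2(ed\,\rho+\beta S)$. The measure $\beta S$ has mass $e\beta(f)$, so
\[
\beta'(f<\theta)\le d/2+2e\beta(f).
\]
Using $\alpha'(f)\le\beta'(1)$ and $2e\theta\le1$, we deduce that
\[
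r'-1\le e\,\beta'(1-f)\le e\big[(1-\theta)d+\theta\,\beta'(f<\theta)\big]\le e(1-\theta/2)d+e\beta(f).
\]
With \eqref{eq:r}, this yields $(r-1)+(r'-1)\le bd$. So $rr'\le e^{bd}$, which proves \eqref{eq:twostep}.

Suppose that C1 fails. Set $n_j=n_0+2j$, $N_0=m(n_0)$ and $N_{j+1}=N_j\,e^{b\,d_\rho(n_j)}$. Then $N_j\ge m(n_j)$, so $2d_\rho(n_j)N_j\ge\kappa(n_j)\ge1$ and $N_{j+1}\ge N_j+b/2$. Consequently
\[
\int_0^{n_j}d_\rho(s)\,ds\ge2\sum_{i<j}d_\rho(n_i)=\frac2b\log\frac{N_j}{N_0}\ge\frac2b\log j-O(1).
\]
Since $2/b>1/e$, this contradicts C3. The proof of Theorem~\ref{thm:main} is complete.\qed

\section{The irreducible chain case}\label{sec:irr}

One could hope that irreducibility rules out slow uniform convergence. Failing that, one could hope for a lower bound of order $1/t$ at all large times whenever \eqref{eq:exp} does not hold. Both statements are false.

\begin{theorem}\label{thm:irr}
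\begin{enumerate}
\item[(a)] For every $\ell>1/e$, there is an irreducible absorbed chain on $\N^*$ with bounded rates, $\lambda=1$ and a QSD $\rho$, such that
\[
\lim_{t\to\infty}t\,d_\rho(t)=\lim_{t\to\infty}t\,\bd(t)=\ell.
\]
\item[(b)] Let $\varphi$ be a positive function tending to $0$ at infinity. There is an irreducible absorbed chain on $\N^*$ with bounded rates such that $\bd(t)\to0$, $\bd(t)\ge\varphi(t)$ for some arbitrarily large $t$, and $\bd(t)\le e^{-t\varphi(t)}$ for some arbitrarily large $t$.
\end{enumerate}
\end{theorem}

\rem By (a), the constant $1/e$ cannot be increased in C2 or in C3. By (b), uniform convergence can be arbitrarily slow. Taking $\varphi(t)=t^{-1/2}$ gives a chain with $\limsup_t t\,d_\rho(t)=\infty$ and $\liminf_t t^kd_\rho(t)=0$ for every $k$.

\medskip
We need the following result of Pitman \cite{Pi}. Let $K$ be an irreducible aperiodic transition matrix on a countable set, such that the return time to some state has a finite third moment. If $\pi$ is its stationary law, then $\|K^k(x,\cdot)-\pi\|_{TV}=O(k^{-2})$ for every $x$. Below, the symbols $O$ and $o$ applied to measures refer to $\|\cdot\|_{TV}$.

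\begin{proof}[Proof of Theorem~\ref{thm:irr}(a)]
Fix an integer $n\ge1$ and $a\in(0,1]$. Set $r=1+1/n$ and, for $j\ge1$, $\eps_j=a2^{-j}$ and $b_j=\eps_j^5/n$. The state space is $E=\{y_0,\dots,y_n\}\cup\{z_1,z_2,\dots\}$. The rates are as follows, and the unassigned part of each total rate, which is non-negative, leads to $0$.
\begin{center}
\begin{tabular}{lll}
state & jumps inside $E$ & total rate\\\hline
$y_0$ & to $y_1$ at rate $1$, to $z_j$ at rate $b_j$ & $1+r^{n-1}/n+a\sum_jb_j/\eps_j$\\
$y_i$, $1\le i<n$ & to $y_{i+1}$ at rate $n+1$ & $n+1$\\
$y_n$ & to $y_0$ at rate $1$ & $n+1$\\
$z_j$ & to $y_0$ at rate $a$ & $1+\eps_j$
\end{tabular}
\end{center}
The states $z_j$ are almost critical, and $y_1,\dots,y_n$ imitate a deterministic delay of length one before absorption.

Let $Q$ be the rate matrix restricted to $E$, let $A=Q+I$ and let $S_t=e^{tA}=e^tP_t$. With $Z=r^n+\sum_jb_j/\eps_j$, define, for $1\le i\le n$ and $j\ge1$,
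\begin{align*}
\rho(y_0)&=\frac1Z,&\rho(y_i)&=\frac{r^{i-1}}{nZ},&\rho(z_j)&=\frac{b_j}{\eps_jZ},\\
\eta(y_0)&=1,&\eta(y_i)&=\frac{r^{n-i}}n,&\eta(z_j)&=\frac a{\eps_j}.
\end{align*}
Substitution shows that $\rho$ is a probability measure, that $\rho A=0$ and that $A\eta=0$. Thus $\rho$ is a QSD with $\rho P_t=e^{-t}\rho$. Set
\begin{equation}\label{eq:ell}
\ell=\frac{\rho(\eta)}a=\frac{1+r^{n-1}/n+a\sum_jb_j/\eps_j^2}{aZ}.
\end{equation}
This number is continuous in $a$ and tends to $\infty$ as $a\to0$. For $a=1$, it tends to $1/e$ as $n\to\infty$. So every value larger than $1/e$ can be obtained. It remains to show that $t\,d_\rho(t)$ and $t\,\bd(t)$ tend to $\ell$, since Step 2 then gives $\lambda=1$.

\medskip\noindent\textit{Starting from $y_i$.} The matrix $\tilde Q(x,y)=A(x,y)\eta(y)/\eta(x)$ is a bounded conservative rate matrix with stationary law $\pi=\eta\rho/\rho(\eta)$. It jumps from $y_0$ to $z_j$ at rate $ab_j/\eps_j$ and leaves $z_j$ at rate $\eps_j$. Since $\sum_jb_j/\eps_j^4<\infty$, Pitman's theorem applies to $K=I+\tilde Q/q$ for $q$ large. Averaging $K^k$ over a Poisson variable $k$ of mean $qt$ gives $\delta_xe^{t\tilde Q}-\pi=O(t^{-2})$. As $S_t(x,y)=\eta(x)e^{t\tilde Q}(x,y)/\eta(y)$ and $\inf\eta>0$, we obtain
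\begin{equation}\label{eq:R}
R_i(t):=\delta_{y_i}S_t-\frac{\eta(y_i)}{\rho(\eta)}\,\rho=O\big((1+t)^{-2}\big),\qquad0\le i\le n.
\end{equation}
In particular $\Phi_t\delta_{y_i}=\rho+o(1/t)$.

\medskip\noindent\textit{Starting from $z_j$.} Write $\eps=\eps_j$, $u=\eps t$ and $L=(1-e^{-u})/\eps$, and note that $L\ge t/(1+u)$. Conditioning on the first jump gives
\[
\delta_{z_j}S_t=e^{-u}\delta_{z_j}+\frac L\ell\,\rho+a\int_0^te^{-\eps(t-s)}R_0(s)\,ds .
\]
Let $\xi=a\int_0^\infty R_0(s)\,ds$. By \eqref{eq:R}, the last term differs from $e^{-u}\xi$ by at most a constant times
\[
e^{-u/2}\int_0^{t/2}\frac{\eps s\,ds}{(1+s)^2}+\frac L{t^2}+\frac{e^{-u}}t=O\Big(\frac{L\log t}{t^2}\Big).
\]
The three terms correspond to $s\le t/2$, to $t/2<s\le t$ and to $s>t$. After normalization we get, uniformly in $j$,
\begin{equation}\label{eq:expansion}
\Phi_t\delta_{z_j}=\rho+\frac{\ell F_j(t)}t\,(\delta_{z_j}-w)+o(1/t),
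\end{equation}
where $F_j(t)=u/(e^u-1)\in(0,1]$ and $w=(1+\xi(1))\rho-\xi$.

The signed measure $w$ has mass one. Let us check that it is non-negative. From $R_0'=R_0A$ we get $\xi A=-aR_0(0)$, that is, $wA=a\delta_{y_0}-\rho/\ell$. Write $w=g\rho$ and evaluate this identity at $y_1,\dots,y_n$ and at $z_j$. This gives
\[
g(y_i)=g(y_0)+\frac i{n\ell},\qquad g(z_j)=g(y_0)+\frac1{\eps_j\ell}.
\]
Since $\sum_{i=1}^nir^{i-1}=n^2$, the equation $\rho(g)=1$ becomes
\[
g(y_0)=1-\frac{1+\sum_jb_j/\eps_j^2}{\ell Z}.
\]
This is non-negative by \eqref{eq:ell}, because $a\le1$. So $w$ is a probability measure.

By \eqref{eq:expansion}, $t\dist(\Phi_t\delta_{z_j},\rho)=\ell F_j(t)(1-w(z_j))+o(1)$ uniformly in $j$. For fixed $t$, the supremum over $j$ of $F_j(t)(1-w(z_j))$ is $1$. Hence $t\,d_\rho(t)\to\ell$. Finally, $\bd\ge d_\rho$ and, for $F,F'\in[0,1]$ and any states $z,z'$,
\[
\tfrac12\|F(\delta_z-w)-F'(\delta_{z'}-w)\|_{TV}\le\tfrac12\big(F+F'+|F-F'|\big)\le1 .
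\]
Therefore $t\,\bd(t)\to\ell$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}(b)]
Enlarging $\varphi$, we may assume that $t\varphi(t)\to\infty$. We work with matrices $A$ having non-negative off-diagonal entries and diagonal entries in $[-1,0]$, with the norm $\|A\|=\sup_x\sum_y|A(x,y)|$. Let $\Phi^A_t\delta_x$ be the normalization of $\delta_xe^{tA}$, and define $\bd^A$ accordingly. These objects do not change when a multiple of $I$ is added to $A$. We call $A$ \textit{stable} if $\|e^{tA}\|$ decays exponentially.

We construct by induction a finite set $G_k$, an irreducible stable matrix $A_k$ on $G_k$ and a non-zero measure $p_k$ on $G_k$. A \textit{source} for $A_k$ is an additional state whose row is $p_k$ and whose column is zero. Let $A_k^+$ be $A_k$ with two sources $s,s'$. By symmetry, adding further sources does not change $\bd^{A_k^+}$. We also construct times $t_k,\tau_k\ge k$ and points $x_k,x_k'\in G_k$ such that, for $1\le i\le k$,
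\begin{equation}\label{eq:induction}
\bd^{A_k^+}(\tau_i)<e^{-\tau_i\varphi(\tau_i)},\qquad
\dist\big(\Phi^{A_k}_{t_i}\delta_{x_i},\Phi^{A_k}_{t_i}\delta_{x_i'}\big)>\varphi(t_i).
\end{equation}
We start with a one-point set $G_0$, $A_0=(-1)$ and the Dirac mass $p_0$.

Given stage $k$, take $0<\eps\le2^{-k-1}$ and an integer $n$ with $4^{-9n}\le\eps$. Add new states by setting $B=G_k\cup\{a_1,\dots,a_n\}$ and $G_{k+1}=B\cup\{v\}$. Let $p_{k+1}=p_k+\eps\delta_{a_1}$. Extend $A_k$ to $A_{k+1}$ by the following entries, the others being zero:
\begin{itemize}
\item the row of $a_i$ is $p_k$ on $G_k$, $-\eps$ at $a_i$, and $2\eps$ at $a_{i+1}$ if $i<n$;
\item the row of $v$ is $p_{k+1}$ on $B$ and $-4^{-9n}$ at $v$;
\item $A_{k+1}(x,v)=4^{-12n}$ for all $x\in B$.
\end{itemize}
This matrix is irreducible. The parameters $\eps$ of all stages sum to at most one, so $\|A_{k+1}^+\|\le5$.

\medskip\noindent\textit{Choice of $\eps$.} The matrix $A_{k+1}^+$ is within $4\eps$ of the one in which $a_1,\dots,a_n,v,s,s'$ are all sources for $A_k$. For such matrices, $e^{tA}1\ge e^{-t}$ and $\|e^{tA}-e^{tA'}\|\le te^{5t}\|A-A'\|$. So, if $\eps$ is small enough, the inequalities \eqref{eq:induction} for $i\le k$ remain true at stage $k+1$, whatever $n$ is. We fix such an $\eps$ and let $n$ grow. The constants below do not depend on $n$.

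\medskip\noindent\textit{Stability.} Let $U_t$ be the semigroup generated by the restriction of $A_{k+1}$ to $B$. Then
\[
U_t(a_i,a_{i+l})=e^{-\eps t}\frac{(2\eps t)^l}{l!},\qquad\sum_{l\le n}e^{-\eps t}\frac{(2\eps t)^l}{l!}\le4^ne^{-\eps t/2}.
\]
Since $A_k$ is stable, it follows that $\|U_t\|\le C4^ne^{-\gamma t}$ for some $C,\gamma>0$. Define $f=\int_0^\infty U_t1\,dt$ on $B$ and $f(v)=4^{11n}$. Then $A_{k+1}f=-1+4^{-n}$ on $B$ and $A_{k+1}f(v)=O(4^n)-4^{2n}$. For large $n$, we thus have $f>0$ and $A_{k+1}f<0$, so $A_{k+1}$ is stable.

\medskip\noindent\textit{A perturbation expansion.} The measure $\pi=\int_0^\infty p_{k+1}U_t\,dt$ has mass at least $\pi(a_n)=2^{n-1}$. Write $A_{k+1}^+=A'+W$, where $W$ consists of the column of $v$, and let $V_t=e^{tA'}$. Then $\|W\|=4^{-9n}$ and
\[
\delta_xV_t=\delta_xU_t\quad(x\in B),\qquad
\delta_xV_t=\delta_x+\pi+O(4^ne^{-\gamma t})\quad(x\in\{v,s,s'\}).
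\]
In particular $\|V_t\|=O(4^n)$. For $t=O(n)$, the iterated Duhamel formula gives
\begin{equation}\label{eq:duhamel}
e^{tA_{k+1}^+}=V_t+O(n4^{-7n})=V_t+\int_0^tV_uWV_{t-u}\,du+O(n^24^{-15n}).
\end{equation}

\noindent\textit{Choice of $\tau_{k+1}$.} Take $\tau=Mn$, where $e^{-\gamma M}=4^{-14}$. If $x\in\{v,s,s'\}$, then $\delta_xe^{\tau A_{k+1}^+}=\pi+O(1)$. If $x\in B$, then $\delta_xV_\tau=O(4^{-13n})$ and $\delta_xV_uW=4^{-12n}U_u1(x)\,\delta_v$. Put $g_x=\int_0^\tau U_u1(x)\,du\ge1/2$. By \eqref{eq:duhamel}, uniformly in $x\in B$,
\[
4^{12n}\,\delta_xe^{\tau A_{k+1}^+}=g_x(\delta_v+\pi)+o(1)=g_x\big(\pi+O(1)\big).
\]
So all conditional laws at time $\tau$ are within $O(2^{-n})$ of $\pi/\pi(1)$. Hence $\bd^{A_{k+1}^+}(\tau)=O(2^{-\tau/M})$, which is less than $e^{-\tau\varphi(\tau)}$ for large $n$.

\medskip\noindent\textit{Choice of $t_{k+1}$.} Take $t=n/(4\eps)$ and $D=\{a_1,\dots,a_{n-1}\}$. The measure $\delta_{a_n}U_t$ does not charge $D$ and has mass at least $e^{-n/4}$. By \eqref{eq:duhamel}, the conditional probability of $D$ starting from $a_n$ tends to $0$. On the other hand,
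\[
U_t(a_1,D)=e^{\eps t}\,\P(\mathrm{Poisson}(n/2)\le n-2)\sim e^{\eps t},
\]
while
\[
U_t1(a_1)\le e^{\eps t}\Big(1+p_k(1)\int_0^\infty\|e^{uA_k}\|\,du\Big).
\]
So the conditional probability of $D$ starting from $a_1$ stays bounded away from $0$. For large $n$, \eqref{eq:induction} thus holds for $i=k+1$, with $\tau_{k+1}=\tau$, $t_{k+1}=t$, $x_{k+1}=a_1$ and $x'_{k+1}=a_n$.

\medskip\noindent\textit{Conclusion.} The matrices $A_k$ are the restrictions of an irreducible matrix $A$ on $E=\bigcup_kG_k$ with $\|A\|\le5$. We take $Q=A-6I$ as the rate matrix on $E$. Expanding the exponential of the non-negative matrix $A+I$ shows that $e^{tA_k}(x,y)\uparrow e^{tA}(x,y)$. Hence $\Phi_t^{A_k}\delta_x\to\Phi_t\delta_x$ in total variation. By \eqref{eq:induction}, $\bd(\tau_i)\le e^{-\tau_i\varphi(\tau_i)}$ and $\bd(t_i)\ge\varphi(t_i)$ for all $i$. Since $\bd$ is non-increasing, it tends to $0$.
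\end{proof}

\section{A criterion on the survival probabilities of the process}\label{sec:surv}

The state space is again arbitrary. We assume (A1) and ask what is really needed in place of (A2).

\begin{theorem}\label{thm:doeblin}
Assume (A1) with $c\in(0,1)$, and let $H_k=\sup_x\P_x(k<T_0)/\P_\nu(k<T_0)$. Then
\begin{equation}\label{eq:product}
\bd(n)\le\prod_{k=0}^{n-1}\Big(1-\frac c{c+(1-c)H_k}\Big),\qquad n\ge1.
\end{equation}
\begin{enumerate}
\item[(a)] If $H_k\le H$ for all $k$, then there is a unique QSD $\rho$ and
\[
\|\P_\mu(X_t\in\cdot\mid t<T_0)-\rho\|_{TV}\le2\Big(1-\frac c{c+(1-c)H}\Big)^{[t]}
\]
for all $\mu$ and $t\ge0$. For no pair $c\in(0,1)$, $H>1$ can this exponential rate be improved.
\item[(b)] If $\limsup_kH_k/k<c/(1-c)$, then \eqref{eq:exp} holds. For every $c\in(0,1)$, this fails if equality is allowed.
\end{enumerate}
\end{theorem}

\rem The arguments of \cite{MSV,CV16,BCG} give the factors $1-c/H_k$, which are larger whenever $H_k>1$. Under the hypotheses H1--H3 of \cite{MSV}, part (a) applies with $c=c_4$ and $H=2c_2/(c_1c_3)$, by the first step of their proof.

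\begin{proof}
For any $\mu$, we can write $\Phi_1\mu=c\nu+(1-c)\mu'$ with $\mu'$ a probability measure. Then
\begin{equation}\label{eq:split}
\Phi_{k+1}\mu=p\,\Phi_k\nu+(1-p)\,\Phi_k\mu',\qquad p=\frac{c\,\nu(h_k)}{c\,\nu(h_k)+(1-c)\mu'(h_k)}.
\end{equation}
We have $p\ge p_k:=c/(c+(1-c)H_k)$. So $\Phi_{k+1}\mu=p_k\Phi_k\nu+(1-p_k)\sigma$, where $\sigma$ is a mixture of conditional laws at time $k$. The first term does not depend on $\mu$. Hence $\bd(k+1)\le(1-p_k)\bd(k)$, which proves \eqref{eq:product}.

The bound in (a) follows from \eqref{eq:product} and Step 2. Under the assumption of (b), there is $q>1$ such that $1-p_k\le(1+q/k)^{-1}$ for large $k$. Then $\bd(t)=O(t^{-q})$, and Step 2 and Theorem~\ref{thm:main} give \eqref{eq:exp}.

For optimality, let $E=\{1,2\}$ and $\nu=\delta_2$. The chain jumps from $1$ to $2$ at rate $a$ and from $2$ to $0$ at rate $a-g$, where $0\le g<a$. With $J(t)=a\int_0^te^{-gs}\,ds$, we have
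\[
\frac{h_t(1)}{h_t(2)}=e^{-gt}+J(t)\ge1,\qquad\bd(t)=\frac{e^{-gt}}{e^{-gt}+J(t)},
\]
and (A1) holds with $c/(1-c)=e^gJ(1)$.

Given $c$ and $H>1$, choose $g>0$ with $H(e^g-1)=c/(1-c)$, and take $a=Hg$. Then $H_k\uparrow H$, and $\bd(t)^{1/t}$ tends to $e^{-g}=1-c/(c+(1-c)H)$. This proves the optimality of (a). For $g=0$ and $a=c/(1-c)$, we get $H_k=1+ak$ and $\bd(t)=1/(1+at)$, which proves the optimality of (b).
\end{proof}

\rem In the last example, $\kappa(t)=1$ for all $t$. So the strict inequality in C1 is needed.

\medskip
By Theorem~\ref{thm:irr}, uniform convergence is a strictly weaker property than \eqref{eq:exp}, even for irreducible chains. For these chains, it can be characterized without any comparison of survival probabilities.

\begin{theorem}\label{thm:uniform}
Let $X$ be irreducible on $E=\N^*$, and let $\rho$ be a probability measure on $E$. Then $d_\rho(t)\to0$ if and only if both of the following hold:
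\begin{enumerate}
\item[(i)] $\inf_x\P_x(X_{t_0}=x_0\mid t_0<T_0)>0$ for some $t_0>0$ and $x_0\in E$;
\item[(ii)] $\Phi_t\mu\to\rho$ for every initial distribution $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, we may take $t_0=1$, so that (A1) holds with $\nu=\delta_{x_0}$ and some $c\in(0,1)$. By Scheff\'e's lemma, the convergence in (ii) holds in total variation.

Fix $\eps>0$ and write $D_n(\mu)=\dist(\Phi_n\mu,\rho)$. The closed sets
\[
F_N=\{\mu:\ D_n(\mu)\le\eps\text{ for all }n\ge N\}
\]
increase to the complete metric space of probability measures on $E$. By Baire's theorem, one of them has non-empty interior. So there are $N$, a finitely supported $\mu_0$ and $r\in(0,1)$ such that $(1-r)\mu_0+r\mu\in F_N$ for all $\mu$. Increasing $N$, we may assume that $\delta_{x_0}\in F_N$.

The image of $(1-r)\mu_0+r\mu$ under $\Phi_n$ is a mixture of $\Phi_n\mu_0$ and $\Phi_n\mu$. The weight of $\Phi_n\mu$ is at least $1/2$ when $r\mu(h_n)\ge\mu_0(h_n)$, and in that case $D_n(\mu)\le3\eps$ for $n\ge N$. Moreover, $h_n(x_0)\ge h_{n+1}(x_0)\ge P_1(x_0,y)h_n(y)$, and $P_1(x_0,y)>0$ by irreducibility. Hence $\mu_0(h_n)/h_n(x_0)$ is bounded. There is therefore a constant $M$ such that, for $n\ge N$ and all $\mu$,
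\[
\mu(h_n)\ge M\,h_n(x_0)\quad\Longrightarrow\quad D_n(\mu)\le3\eps.
\]

Now apply \eqref{eq:split} with $k=n\ge N$. It gives $D_{n+1}(\mu)\le p\eps+(1-p)D_n(\mu')$. If $\mu'(h_n)\ge Mh_n(x_0)$, the right-hand side is at most $3\eps$. Otherwise $p\ge c/(c+M)$. Taking the supremum over $\mu$, we get
\[
\big(d_\rho(n+1)-3\eps\big)_+\le\frac M{c+M}\,\big(d_\rho(n)-3\eps\big)_+ .
\]
So $\lim_td_\rho(t)\le3\eps$, and $\eps$ is arbitrary.
\end{proof}

\end{document}
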